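\documentclass[reqno,11pt]{amsart}

\usepackage[left=1.4in,right=1.4in,top=1.3in,bottom=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{TheoremX}{Theorem}
\renewcommand{\theTheoremX}{\Alph{TheoremX}}
\newtheorem*{Conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\CU}{\mathcal U}
\newcommand{\CA}{\mathcal A}
\newcommand{\SH}{\operatorname{SH}}
\newcommand{\id}{\mathit{id}}
\newcommand{\hmu}{\hat{\mu}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Alternating orbits of Reeb pseudo-rotations]{A short proof of
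  the bound on alternating orbits of Reeb pseudo-rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  \c Cineli, Ginzburg and G\"urel recently proved that a
  non-degenerate, dynamically convex Reeb flow on $S^{2n-1}$ with
  finitely many prime closed orbits has exactly $n$ non-alternating
  prime orbits and at most $\max\{0,n-3\}$ alternating ones. We give a
  short proof of both assertions, starting from their earlier
  calculation of the filtered symplectic homology. The argument also
  improves $n-3$ to $n-r-1$, where $r\geq 2$ is the rank over $\Q$ of
  the reciprocals of the periods.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}
\label{sec:intro+results}

\subsection{Introduction}
\label{sec:intro}
In this paper, we give a simpler proof of the main theorem of
\cite{CGG3}, which bounds the number of prime closed orbits of a
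non-degenerate, dynamically convex Reeb pseudo-rotation on a sphere.
Here a \emph{pseudo-rotation} is a Reeb flow with only finitely many
prime closed orbits. The theorem is a step towards the following
contact version of the Hofer--Zehnder (HZ) conjecture, stated in
\cite{Gu}.

\begin{Conjecture}[HZ-conjecture]
  A Reeb pseudo-rotation on the boundary of a star-shaped domain in
  $\R^{2n}$ has exactly $n$ prime closed orbits.
\end{Conjecture}

For non-degenerate flows, the prime orbits are of two kinds. An orbit
$x$ is \emph{alternating} if the parity of the Conley--Zehnder index
$\mu(x^k)$ depends on $k$, and \emph{non-alternating} otherwise. The
existence of at least $n$ non-alternating prime orbits is due to Long
and Zhu, \cite{LZ}, for convex domains. Gutt and Kang, \cite{GK},
extended it to \emph{dynamically convex} flows, i.e., flows with
$\mu\geq n+1$ for all closed orbits. \c Cineli, Ginzburg and G\"urel
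then computed the filtered symplectic homology of a dynamically convex
pseudo-rotation and deduced that, in the non-degenerate case, there
are exactly $n$ such orbits; see \cite{CGG1} and also \cite{CGG2}.

In this setting the conjecture therefore says that there are no
alternating orbits. This is shown in \cite{CGG1} for centrally
symmetric domains. Without symmetry, the best result known to us is
the upper bound from \cite{CGG3}, which we now state.

\subsection{Main results and a discussion}
\label{sec:results}
All domains below have smooth boundary. We assume that $n\geq 2$,
since for $n=1$ the boundary is a single non-alternating orbit.

\begin{TheoremX}[{\cite[Thm.\ A]{CGG3}}]
  \label{thm:A}
  Let $W\subset\R^{2n}$ be a star-shaped domain such that the Reeb
  flow on $\partial W$ is a non-degenerate, dynamically convex
  pseudo-rotation. Then the number of non-alternating prime closed
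  orbits is $n$, and the number $q$ of alternating ones satisfies
  $q\leq\max\{0,n-3\}$.
\end{TheoremX}

In particular, such a flow on $S^5$ has exactly three prime closed
orbits. Our proof also yields the following refinement, which appears
to be new. Call the reciprocal of the period of a prime closed orbit
its \emph{frequency}.

\begin{TheoremX}
  \label{thm:B}
  In the setting of Theorem \ref{thm:A}, let $r$ be the dimension of
  the $\Q$-span of the frequencies. Then $r\geq 2$ and
  $q\leq\max\{0,n-r-1\}$. In particular, the flow has exactly $n$
  prime closed orbits whenever $r\geq n-1$.
\end{TheoremX}

Let us compare the two proofs of Theorem \ref{thm:A}. Both start from
the homology calculation in \cite{CGG1}, recalled in Theorem
\ref{thm:background}. We use no result of \cite{CGG3}, but we owe to
that paper the overall plan: compare the index with a count of orbits,
extract additive relations between the frequencies, and test these
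relations with $\Q$-linear functions. Each of the three stages becomes
simpler.

\smallskip\noindent\emph{One formula for all orbits.} The index of any
closed orbit, good or bad, is the average of the degrees of the
filtered homology just below and just above its action. In terms of an
odd sawtooth function, this is the single identity
\eqref{eq:identity}. It replaces the passage through formal
pseudo-rotations and Beatty sequences in \cite[Secs.\ 3--5]{CGG3},
with its separate formulas for good and bad iterates. We do not need
to know that the action is proportional to the mean index. Moreover,
the constant term of the identity gives the number of non-alternating
orbits. In \cite{CGG3} this number is imported from
\cite[Thm.\ A]{CGG1}, where it takes a further index recurrence
argument.

\smallskip\noindent\emph{One Fourier coefficient.} The relations come
from the fact that sawtooth sequences cancel only in pairs (Lemma
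\ref{lemma:cancel}). This fact is known in several forms; see
\cite[Thm.\ 1.8]{He}, \cite[Thm.\ 4.2]{GG} and
\cite[Prop.\ 4.1]{CGG3}. As in \cite[Sec.\ 7]{CGG3}, we look at a
number that is extremal with respect to divisibility. A single average
then suffices, and we need neither Besicovitch almost periodic
functions nor the recovery of a multiset from a Fourier expansion.

\smallskip\noindent\emph{A tilted supporting hyperplane.} The linear
functions in \cite[Sec.\ 6]{CGG3} are non-negative on the
frequencies. They may have several maxima, which calls for a
tie-breaking rule and an analysis of borderline cases. We let the
function become slightly negative, and these cases give way to the one
strict inequality \eqref{eq:window}. Applying it to two edges of the
cone spanned by the frequencies finishes the proof in a few lines,
with no generic slope function and no comparison with the largest
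frequency. Unlike its counterpart \cite[Lemma 6.1]{CGG3}, our Lemma
\ref{lemma:tilt} also applies to faces containing alternating
frequencies. This is what gives Theorem \ref{thm:B}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Conventions, notation and basics}
\label{sec:conventions}
From now on, $W$ is as in Theorem \ref{thm:A}. We write $\CA(z)$ for
the action, i.e., the period, of a closed orbit $z$. The even iterates
of alternating prime orbits are called \emph{bad}, and the remaining
closed orbits \emph{good}. Let $N(t)$ be the number of good orbits
with action less than $t$.

Define the \emph{sawtooth function} by $\sigma(t)=1-2\{t\}$ for
$t\notin\Z$, where $\{t\}$ is the fractional part, and $\sigma(t)=0$
for $t\in\Z$. It is odd and $1$-periodic, and it vanishes on
$\frac12\Z$. For every $t>0$,
\begin{equation}
  \label{eq:count}
  \#\{k\in\N\mid k<t\}+\#\{k\in\N\mid k\leq t\}=2t-1+\sigma(t),
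\end{equation}
where $\N=\{1,2,\ldots\}$.

We use the standard index iteration formula; see \cite[Sec.\ 8.3]{Lo}
or \cite[Thm.\ 2.1]{GK}. For an orbit $x$ with all iterates
non-degenerate, there are an integer $p$ and irrational numbers
$\theta_1,\ldots,\theta_e$ such that
$\mu(x^k)=kp+e+2\sum_j\lfloor k\theta_j\rfloor$ for all $k\in\N$. Here
$0\leq e\leq n-1$, and $e\leq n-2$ if $p$ is odd, i.e., if $x$ is
alternating. With $\hmu(x)=p+2\sum_j\theta_j$, the formula reads
\begin{equation}
  \label{eq:iteration}
  \mu(x^k)=k\hmu(x)+\sum_{j=1}^{e}\sigma(k\theta_j).
\end{equation}

\subsection{Background results from symplectic dynamics}
\label{sec:background}
Let $\SH^t(W;\F)$ be the filtered symplectic homology over a field
$\F$, graded as in \cite[Sec.\ 2]{CGG1}. For $t$ outside the action
spectrum, it is computed by a finitely generated free complex over
$\Z$, tensored with $\F$. For $t>0$ and small $\eps>0$, there is a
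long exact sequence
\begin{equation}
  \label{eq:LES}
  \cdots\to\SH_j^{t-\eps}\to\SH_j^{t+\eps}\to
  \bigoplus_{\CA(z)=t}\SH_j(z)\to\SH_{j-1}^{t-\eps}\to\cdots .
\end{equation}
Over $\F_2$, the local homology $\SH(z)$ of a non-degenerate orbit,
good or bad, is two-dimensional, with generators in degrees $\mu(z)$
and $\mu(z)+1$. For these standard facts, see \cite{CFHW} and
\cite[Sec.\ 2]{CGG1}.

The next theorem is the only result on pseudo-rotations that we use.

\begin{Theorem}[\cite{CGG1}]
  \label{thm:background}
  For every $t>0$ outside the action spectrum,
  \begin{itemize}
  \item $\dim\SH^t(W;\F)=1$ for every field $\F$;
  \item $\SH^t(W;\Q)$ is concentrated in degree $n+2N(t)$.
  \end{itemize}
\end{Theorem}

The first item is \cite[Thm.\ C]{CGG1}. The second restates
\cite[Cor.\ D and Thm.\ E(O1)]{CGG1}: over $\Q$, the successive bars
have degrees $n,n+2,\ldots$, and one bar gives way to the next at each
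good orbit.

\section{From indices to pairs of frequencies}
\label{sec:pairs}

\subsection{The index formula}
We begin by reading off the index of every closed orbit from Theorem
\ref{thm:background}. The comparison of $\Q$ and $\F_2$ coefficients
is also used to control bad orbits in \cite{CGG2}.

\begin{Lemma}
  \label{lemma:index}
  Distinct closed orbits have distinct actions. If $z$ has action $t$,
  then for small $\eps>0$,
  \begin{equation}
    \label{eq:index}
    \mu(z)=n+N(t-\eps)+N(t+\eps).
  \end{equation}
\end{Lemma}

\begin{proof}
  By Theorem \ref{thm:background} and the universal coefficient
  theorem, the space $\SH^{t\pm\eps}(W;\F_2)$ is one-dimensional and
  lies in degree $d_\pm=n+2N(t\pm\eps)$. Hence, over $\F_2$, the direct
  sum in \eqref{eq:LES} has total dimension at most two. It follows
  that $z$ is the only orbit of action $t$ and that
  $\{\mu(z),\mu(z)+1\}=\{d_+,d_-+1\}$. Adding the two elements on each
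  side gives $2\mu(z)=d_-+d_+$.
\end{proof}

\subsection{Pairs}
Let $X$ and $Y$ be the sets of frequencies $1/\CA(x)$ of the
non-alternating and, respectively, alternating prime orbits $x$. By
Lemma \ref{lemma:index}, distinct prime orbits have incommensurable
periods. Thus $X$ and $Y$ are disjoint, $|Y|=q$, and
\begin{itemize}
\item[(I)] distinct elements of $\CU:=X\cup Y$ have irrational ratio.
\end{itemize}
The set $\CU$ is non-empty by \cite{Ra}. Put
\[
  \Gamma:=\CU\cup\{-y/2\mid y\in Y\}.
\]
For $w\in\CU$, a \emph{$w$-pair} is a two-element subset
$\{a,b\}\subset\Gamma$ with $a+b\in w\Z$.

\begin{Proposition}
  \label{prop:pairs}
  We have $|X|=n$, and
  \begin{itemize}
  \item[{\rm (P)}] for every $w\in\CU$ there are at least $|Y|$
    disjoint $w$-pairs.
  \end{itemize}
\end{Proposition}

Conditions (I) and (P) were isolated in \cite[Def.\ 5.1 and
Thm.\ 5.2]{CGG3}. We derive the proposition from the following lemma,
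proved in Section \ref{sec:cancel}.

\begin{Lemma}
  \label{lemma:cancel}
  Let $\alpha_1,\ldots,\alpha_m$ be irrational numbers, not
  necessarily distinct, such that $\sum_j\sigma(k\alpha_j)$ is
  independent of $k\in\N$. Then the list $\alpha_1,\ldots,\alpha_m$
  splits into pairs with integer sums. In particular,
  $\sum_j\sigma(k\alpha_j)=0$.
\end{Lemma}

\begin{proof}[Proof of Proposition \ref{prop:pairs}]
  By \eqref{eq:count}, the iterates of a prime orbit of frequency
  $u\in X$ contribute $2tu-1+\sigma(tu)$ to $N(t-\eps)+N(t+\eps)$. For
  $u\in Y$, we remove the even iterates by subtracting the same
  expression with $u/2$ in place of $u$. Since $\sigma$ is odd,
  \eqref{eq:index} becomes
  \begin{equation}
    \label{eq:identity}
    \mu(z)=n-|X|+\sum_{a\in\Gamma}\big(2ta+\sigma(ta)\big),
    \qquad t=\CA(z).
  \end{equation}

  Let $x$ be the prime orbit of frequency $w$, and take $z=x^k$, so
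  that $t=k/w$. The term $\sigma(ta)$ vanishes for $a=w$ and $a=-w/2$.
  For all $a$ in $\Gamma':=\Gamma\setminus\{w,-w/2\}$, the ratio $a/w$
  is irrational. Comparing \eqref{eq:identity} with
  \eqref{eq:iteration}, we see that the terms linear in $k$ agree,
  because all other terms are bounded. What is left is
  \[
    \sum_{a\in\Gamma'}\sigma(ka/w)+\sum_{j=1}^{e}\sigma(-k\theta_j)
    =|X|-n\quad\text{for all }k\in\N.
  \]
  By Lemma \ref{lemma:cancel}, $|X|=n$, and the numbers $a/w$ and
  $-\theta_j$ split into pairs with integer sums. At least
  $|\Gamma'|-e$ of the numbers $a/w$ are paired with each other. For
  $w\in X$ we have $|\Gamma'|=n+2q-1$ and $e\leq n-1$, and for
  $w\in Y$ we have $|\Gamma'|=n+2q-2$ and $e\leq n-2$. Thus
  $|\Gamma'|-e\geq 2q$, which proves (P).
\end{proof}

\section{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}
\label{sec:proofs}

In this section we use only that $X$ and $Y$ are disjoint sets of
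positive numbers, with $n$ and $q$ elements, satisfying (I) and (P).

\subsection{Preparation}
\label{sec:prep}
Let $V\subset\R$ be the $\Q$-span of $\CU$ and $r=\dim_\Q V$. Choosing
a basis, identify $V$ with $\Q^r\subset\R^r$. Then the $\Q$-linear
maps $V\to\R$ are the restrictions of linear functions on $\R^r$. One
of them, the inclusion $\id\colon V\to\R$, is positive on $\CU$. Hence
$\CU$ generates a pointed polyhedral cone $C$ of dimension $r$. By
(I), no two elements of $\CU$ lie on the same ray. In particular,
$r\geq 2$ when $|\CU|\geq 2$, and then $C$ has at least two edges
(extreme rays) and at least two facets.

By a \emph{face} of $\CU$ we mean its intersection with a proper face
of $C$. Equivalently, this is a set $F=\CU\cap\ker g\neq\CU$, where
$g$ is linear and $g\geq 0$ on $\CU$. Every edge of $C$ gives a
one-element face.

\begin{Lemma}
  \label{lemma:tilt}
  For every face $F$, there is $w\in\CU\setminus F$ such that every
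  $w$-pair has sum $w$ and is contained in $\Gamma_F\setminus\{w\}$,
  where
  \[
    \Gamma_F:=(\CU\setminus F)\cup\{-y/2\mid y\in Y\cap F\}.
  \]
\end{Lemma}

\begin{proof}
  Let $g$ define $F$, and set $h=g-\eps\cdot\id$. For all sufficiently
  small $\eps>0$, the function $h$ is negative on $F$, positive on
  $\CU\setminus F$, injective on $\CU$, and satisfies
  $\min_\CU h>-\frac12\max_\CU h$. In particular,
  $\Gamma_F=\Gamma\cap\{h>0\}$.

  Let $w$ be the maximum point of $h$ on $\CU$, and scale $h$ so that
  $h(w)=1$. Then $-1/2\leq h\leq 1$ on $\Gamma$, with equality
  possible only at $-w/2$ and $w$, respectively. Therefore, for a
  $w$-pair with $a+b=lw$,
  \begin{equation}
    \label{eq:window}
    -1<l=h(a)+h(b)<2.
  \end{equation}
  By (I), $\Gamma$ contains no two opposite numbers, so $l=1$. As
  $0\notin\Gamma$, neither $a$ nor $b$ equals $w$. Thus $h(a)$ and
  $h(b)$ are less than $1$ and add up to $1$, so both are positive.
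\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
\label{sec:pf-A}
The first assertion is contained in Proposition \ref{prop:pairs}.
Suppose that the second one fails. Then $q\geq 1$ and
$|\CU|=n+q\leq 2q+2$. Take two distinct one-element faces $\{s\}$ and
$\{s'\}$, defined by linear functions $g$ and $g'$. Let $w$ and $w'$
be the corresponding elements from Lemma \ref{lemma:tilt}.

\smallskip\noindent\emph{Step 1: $s$ and $s'$ belong to $X$.} This
observation is taken from \cite[Lemma 6.2]{CGG3}. Every $s$-pair
$\{a,b\}$ has $g(a)+g(b)=0$. On $\Gamma$, the function $g$ can vanish
only at $s$ and $-s/2$, and these do not form an $s$-pair. Hence every
$s$-pair has an element with $g<0$, i.e., an element $-y/2$ with
$y\in Y\setminus\{s\}$. There are $|Y|$ disjoint $s$-pairs, so
$s\notin Y$. The same applies to $s'$.

\smallskip\noindent\emph{Step 2: $w=w'$.} By Step 1,
$\Gamma_{\{s\}}=\CU\setminus\{s\}$. By (P) and Lemma \ref{lemma:tilt},
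this set contains $w$ and $q$ disjoint pairs with sum $w$. Having at
most $2q+1$ elements, it contains nothing else, and so $w$ is its
largest element. Moreover, $w\neq s'$, since $g'(w)=g'(a)+g'(b)>0$ for
any of these pairs. Therefore $w=\max\big(\CU\setminus\{s,s'\}\big)$.
By symmetry, the same is true of $w'$.

\smallskip Now $s'$ belongs to a $w$-pair, as does every element of
$\CU\setminus\{s,w\}$. But all $w'$-pairs are contained in
$\CU\setminus\{s'\}$. Since $w=w'$, this is a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:B}}
\label{sec:pf-B}
We have seen that $r\geq 2$, as $|\CU|\geq n\geq 2$. We prove by
induction on $r$ that $n\geq q+r+1$ for any sets $X$ and
$Y\neq\emptyset$ satisfying (I) and (P). For $r=1$ there are no such
sets, because $\Gamma=\{y,-y/2\}$ contains no $y$-pair. So let
$r\geq 2$ and suppose that $n\leq q+r$. Consider the face
$F=\CU\cap\ker g$ given by any facet of $C$. It spans a space of
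dimension $r-1$.

\smallskip\noindent\emph{Step 1: $X\cap F$ and $Y\cap F$ again satisfy
  {\rm (P)}.} For $w\in F$, every $w$-pair has $g(a)+g(b)=0$. Hence it
either lies in $\ker g$ or contains an element $-y/2$ with
$y\in Y\setminus F$. Out of $q$ disjoint $w$-pairs, at least
$|Y\cap F|$ must therefore lie in
$\Gamma\cap\ker g=F\cup\{-y/2\mid y\in Y\cap F\}$.

\smallskip\noindent\emph{Step 2: $F$ is a linearly independent subset
  of $X$.} By (P) and Lemma \ref{lemma:tilt},
\[
  2q+1\leq|\Gamma_F|=n+q-|X\cap F|,
\]
so $|X\cap F|\leq r-1$. Step 1 and the induction hypothesis now force
$Y\cap F=\emptyset$. Thus $F$ consists of $r-1$ linearly independent
elements of $X$.

\smallskip It follows that $\Gamma_F=\CU\setminus F$ has at most
$2q+1$ elements. As before, it is then the union of the element $w_F$
from Lemma \ref{lemma:tilt} and all $w_F$-pairs, and $w_F$ is its
largest element. Furthermore, $w_F=a+b$ lies on no facet, for such a
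facet would also contain $a$ and $b$, contrary to Step 2. Hence $w_F$
is the largest element of $\CU$ lying on no facet. Then $w_F$, and
with it $\CU\setminus F$, does not depend on the facet. This is
impossible, since $C$ has at least two facets. \qed

\begin{Remark}
  By \cite[Thm.\ 5.5]{CGG3}, for every $n\geq 4$ there are sets $X$
  and $Y$ satisfying (I) and (P) with $q=1$. These two conditions alone
  therefore cannot give the full HZ-conjecture.
\end{Remark}

\section{Proof of Lemma \ref{lemma:cancel}}
\label{sec:cancel}

We work in $\R/\Z$. For irrational $\alpha$ and $\beta$, we claim that
\begin{equation}
  \label{eq:Weyl}
  \lim_{K\to\infty}\frac1K\sum_{k=1}^K\sigma(k\beta)e^{-2\pi ik\alpha}
  =\begin{cases}
    \hat\sigma(l), & \text{if $\alpha=l\beta$ with $l\in\Z$},\\
    0, & \text{if $\alpha\notin\Z\beta$},
  \end{cases}
\end{equation}
where $\hat\sigma(l)=\int_0^1\sigma(t)e^{-2\pi ilt}\,dt$. With a
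trigonometric polynomial $P$ in place of $\sigma$, this follows by
summing geometric series. Since the sequence $k\beta$ is
equidistributed, \cite{We}, replacing $\sigma$ by $P$ changes either
side, in the limit, by at most $\int_0^1|\sigma-P|\,dt$. This integral
can be made arbitrarily small, which proves \eqref{eq:Weyl}.

Since $\sigma$ is odd, deleting two opposite entries from the list
$\alpha_1,\ldots,\alpha_m$ does not change $\sum_j\sigma(k\alpha_j)$.
Delete such pairs for as long as possible, and suppose that some
entries remain. Among them, choose $\alpha$ for which the infinite
cyclic group $\Z\alpha$ is maximal under inclusion. If $\alpha=l\beta$
for a remaining entry $\beta$, then $\Z\alpha=\Z\beta$, so $l=\pm1$.
In fact $l=1$, since no opposite entries are left.

Now multiply $\sum_j\sigma(k\alpha_j)$ by $e^{-2\pi ik\alpha}$ and
average over $k$. The result is zero, because the sum is constant. By
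\eqref{eq:Weyl}, it also equals $\hat\sigma(1)=1/(\pi i)$ times the
number of remaining entries equal to $\alpha$. This contradiction
proves the lemma. \qed

\begin{thebibliography}{CFHW}

\bibitem[CFHW]{CFHW} K. Cieliebak, A. Floer, H. Hofer, K. Wysocki,
  Applications of symplectic homology II: Stability of the action
  spectrum, \emph{Math.\ Z.}, \textbf{223} (1996), 27--45.

\bibitem[\c CGG1]{CGG1} E. \c Cineli, V.L. Ginzburg, B.Z. G\"urel,
  Closed orbits of dynamically convex Reeb flows: Towards the HZ- and
  multiplicity conjectures, \emph{Ann.\ of Math.}, to appear;
  arXiv:2410.13093.

\bibitem[\c CGG2]{CGG2} E. \c Cineli, V.L. Ginzburg, B.Z. G\"urel,
  Filtered symplectic homology and closed Reeb orbits, Preprint
  arXiv:2606.13372.

\bibitem[\c CGG3]{CGG3} E. \c Cineli, V.L. Ginzburg, B.Z. G\"urel, On
  the Hofer--Zehnder conjecture for Reeb flows without symmetry,
  Preprint arXiv:2611.17542.

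\bibitem[GG]{GG} V.L. Ginzburg, B.Z. G\"urel, Pseudo-rotations vs.\
  rotations, arXiv:1812.05782.

\bibitem[G\"u]{Gu} B.Z. G\"urel, Perfect Reeb flows and action-index
  relations, \emph{Geom.\ Dedicata}, \textbf{174} (2015), 105--120.

\bibitem[GK]{GK} J. Gutt, J. Kang, On the minimal number of periodic
  orbits on some hypersurfaces in $\R^{2n}$, \emph{Ann.\ Inst.\
    Fourier}, \textbf{66} (2016), 2485--2505.

\bibitem[He]{He} P. Hegarty, On $m$-covering families of Beatty
  sequences with irrational moduli, \emph{J. Number Theory},
  \textbf{132} (2012), 2277--2296.

\bibitem[Lo]{Lo} Y. Long, \emph{Index Theory for Symplectic Paths with
    Applications}, Birkh\"auser, Basel, 2002.

\bibitem[LZ]{LZ} Y. Long, C. Zhu, Closed characteristics on compact
  convex hypersurfaces in $\R^{2n}$, \emph{Ann.\ of Math.},
  \textbf{155} (2002), 317--368.

\bibitem[Ra]{Ra} P. Rabinowitz, Periodic solutions of Hamiltonian
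  systems, \emph{Comm.\ Pure Appl.\ Math.}, \textbf{31} (1978),
  157--184.

\bibitem[We]{We} H. Weyl, \"Uber die Gleichverteilung von Zahlen mod.\
  Eins, \emph{Math.\ Ann.}, \textbf{77} (1916), 313--352.

\end{thebibliography}

\end{document}
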